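\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\textup{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{\LARGE The monotonicity method without a background:\\
detecting irregular indefinite inclusions from difference data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
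\vspace{-2cm}

\begin{abstract}
\footnotesize
\textbf{Abstract}. In difference imaging by electrical impedance tomography, the datum is the difference of the Neumann-to-Dirichlet maps of two conductivities, and the aim is to find the set where they differ (the inclusion). The factorization and monotonicity methods do this when one of the conductivities, the background, is known. We prove that in the plane no knowledge of the background is needed. The difference datum on an arbitrarily small boundary arc determines the outer support of the inclusion, although it determines neither conductivity. Both conductivities are merely bounded and measurable, and the inclusion is a measurable set. We only require that it stays away from the boundary and that the set where its positive and negative parts meet is negligible. The proof rests on a limit theorem for the eigenvalues of the exponentially weighted datum. In the limit both the background and the contrast disappear, and what remains is the boundary energy of a grounded inclusion in a homogeneous body. This yields a monotonicity method whose test operators involve only the Laplacian. We also recover separated positive and negative parts independently, and regularize the limit against modelling error and noise.
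\end{abstract}

\section{Introduction}

\emph{Electrical impedance tomography} (EIT) images the interior of a body by driving currents through its surface and recording the resulting voltages. The electric potential $u$ satisfies the \emph{conductivity equation}
\begin{equation}
\nabla\cdot(\gamma\nabla u)=0\quad\text{in }\Omega,
\end{equation}
and in the \emph{continuum model} the measurements are described by the \emph{Neumann-to-Dirichlet} (ND) map $\Lambda(\gamma)$. Applications such as lung monitoring mostly rely on \emph{difference imaging}. The body is measured in two states $\gamma_0$ and $\gamma$, and only
\begin{equation}\label{eq:M}
M=\Lambda(\gamma_0)-\Lambda(\gamma)
\end{equation}
is used, because errors common to the two measurements then cancel. The object of interest is the \emph{inclusion} $D=\{\gamma\neq\gamma_0\}$.

The outer shape of $D$ can be recovered from $M$ by the factorization method \cite{Bruhl}, by one-step linearization \cite{HS10}, and by the monotonicity method \cite{TR,HU}. Garde and Staboulis \cite{GS} formulated and regularized the latter for irregular indefinite inclusions, and it has since been extended to extreme, anisotropic, and complex inclusions \cite{CDGH,GJZ}. In these results the \emph{background} $\gamma_0$ is known, and the test functions or test operators are computed from it. The background of a living body, however, is inhomogeneous and unknown. An unknown constant background is treated in \cite{HS09}, while the approaches of \cite{AGH,Liu} to unknown inhomogeneous backgrounds use the two data sets separately. In the plane, each of the two ND maps determines its conductivity, by Astala and P\"aiv\"arinta \cite{AP} for full data and by Harrach \cite{Harrach26} for local data. These theorems do not apply to $M$, and in fact $M$ determines neither $\gamma_0$ nor $\gamma$ (Section~\ref{sec:example}). It appears to have remained open whether the difference datum alone determines the shape of the inclusion. We show that in the plane it does.

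A simple example suggests where the information is stored. If $\Omega$ is the unit disk, $\gamma_0=1$, and $\gamma=2$ on the concentric disk $D$ of radius $r$, then $M$ has the double eigenvalues $2r^{2k}/(k(3+r^{2k}))$, $k\geq1$. Their rate of exponential decay depends on the geometry only. Theorem~\ref{thm:limit} shows that this persists for every bounded measurable background, also after $M$ is multiplied on both sides by an exponential weight. If $\lambda_j$ are the eigenvalues of $e^{\tau\phi}Me^{\tau\phi}$, then
\begin{equation}\label{eq:intro}
\lim_{\tau\to\infty}\frac{\pi}{\tau^2}\sum_j\log^+\abs{\lambda_j}
=\min\Bigl\{\int_\Omega\abs{\nabla\eta}^2dx:\ \eta\geq\phi\text{ on }\partial\Omega,\ \eta=0\text{ a.e.\ in }D\Bigr\}.
\end{equation}
No conductivity appears on the right. By varying $\phi$ we obtain the ND map of a \emph{homogeneous} body in which $D$ is grounded, and a monotonicity test for that map gives the outer support of $D$ (Theorem~\ref{thm:mono} and Corollary~\ref{cor:unique}). Measurements on any open part of the boundary suffice.

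The proof of \eqref{eq:intro} draws on two lines of earlier work. The first is the relation between widths of classes of holomorphic functions and condenser capacity \cite{Widom,FM}, from which we take the use of zeros and poles distributed by equilibrium measures. Related limits of weighted determinants for holomorphic sections are found in \cite{BB}. The second is the discovery in \cite[Theorem~7.2]{AP} that a scalar conductivity does not alter the leading growth of complex geometrical optics solutions. Our Lemma~\ref{lem:conf} extends this principle to solutions with many zeros; for zero-free solutions a closely related statement is \cite[Lemma~4]{Harrach26}. The argument is two-dimensional, and we make no claim in higher dimensions.

The paper is organized as follows. Section~\ref{sec:recon} states the limit theorem and derives the reconstruction method from it. The limit theorem is proven in Section~\ref{sec:proof} and regularized in Section~\ref{sec:reg}. Section~\ref{sec:example} gives a family of different backgrounds with the same difference datum.

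\subsection{Notational remarks}

We identify $\mathbb{R}^2$ with $\CC$ and write $\DD_r$ for the disk of radius $r$ about $0$, with $\DD=\DD_1$. Dimensions are counted over $\mathbb{R}$. The inner product and norm of $L^2(\partial\Omega)$ are $\inner{\cdot,\cdot}$ and $\norm{\cdot}$, arc length is $dS$, and the subscript $\diamond$ indicates zero mean on the boundary. The set $L^\infty_+(\Omega)$ consists of the bounded functions with positive essential infimum. We write $\lambda_j(T)$ for the eigenvalues and $s_j(T)$ for the singular values (approximation numbers) of a self-adjoint, respectively bounded, operator, and set
\[
L(T)=\sum_j\log^+s_j(T),\qquad L_\pm(T)=\sum_{\pm\lambda_j(T)>1}\log\abs{\lambda_j(T)}.
\]
For compact self-adjoint $T$ we have $L=L_++L_-$. A statement containing $\pm$ is asserted for both signs. Constants $c,C>0$ may change from line to line but never depend on $\tau$.

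\section{Reconstruction of indefinite inclusions from difference data}\label{sec:recon}

In this section we set up the model, collect some facts on grounded inclusions, and formulate the main results.

\subsection{The continuum model}

Let $\Omega\subset\mathbb{R}^2$ be a bounded simply connected domain with $C^\infty$ boundary, and let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. Functions on $\Gamma$ are extended by zero. For $\gamma\in L^\infty_+(\Omega)$ and $g\in L^2_\diamond(\partial\Omega)$, the potential $u^\gamma_g\in H^1_\diamond(\Omega)$ is defined by
\[
\int_\Omega\gamma\nabla u_g^\gamma\cdot\nabla\eta\,dx=\inner{g,\eta},\qquad\eta\in H^1(\Omega).
\]
With $\Pi$ the orthogonal projection of $L^2(\Gamma)$ onto $L^2_\diamond(\Gamma)$, the local ND map $\Lambda(\gamma)g=\Pi(u^\gamma_{\Pi g}|_\Gamma)$ is compact and self-adjoint on $L^2(\Gamma)$. We fix $\gamma_0,\gamma\in L^\infty_+(\Omega)$, define $M$ by \eqref{eq:M}, and abbreviate $u_g=u_g^{\gamma_0}$.

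\begin{proposition}\label{prop:mono}
For $g\in L^2_\diamond(\Gamma)$,
\[
\int_\Omega\frac{\gamma_0}{\gamma}(\gamma-\gamma_0)\abs{\nabla u_g}^2dx\leq\inner{Mg,g}\leq\int_\Omega(\gamma-\gamma_0)\abs{\nabla u_g}^2dx.
\]
\end{proposition}
\begin{proof}
This is \cite[Lemma~3.1]{HU}.
\end{proof}

Let $D_\pm=\{\pm(\gamma-\gamma_0)>0\}$ and $D=D_+\cup D_-$. Let $S_\pm$ be the essential support of the characteristic function of $D_\pm$, and let $S=S_+\cup S_-$. After removing null sets, $D_\pm\subseteq S_\pm$. \emph{We assume throughout that $S$ is a non-empty compact subset of $\Omega$.} The \emph{outer support} $D^\bullet$ is the complement of the unbounded component of $\mathbb{R}^2\setminus S$, and $D_\pm^\bullet$ is defined from $S_\pm$ in the same way. The set $D^\bullet$ belongs to the family of \emph{test inclusions}
\[
\mathcal{A}=\{C\subset\Omega\text{ compact}:\abs{C}>0,\ \mathbb{R}^2\setminus C\text{ connected}\}.
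\]

\subsection{Grounded inclusions in a homogeneous body}

The space $H_D=\{\eta\in H^1(\Omega):\eta=0\text{ a.e.\ in }D\}$ is a Hilbert space under the Dirichlet norm. For $\sigma\in L^2(\partial\Omega)$ let $U^\sigma\in H_D$ be the unique function for which the functional
\begin{equation}\label{eq:nu}
\nu^\sigma(\eta)=\inner{\sigma,\eta}-\int_\Omega\nabla U^\sigma\cdot\nabla\eta\,dx,\qquad\eta\in H^1(\Omega),
\end{equation}
vanishes on $H_D$. Thus $U^\sigma$ is the potential in a body of unit conductivity when the current $\sigma$ is injected and $D$ is grounded, and $\nu^\sigma$ is the current absorbed by $D$. The corresponding ND map on $L^2(\Gamma)$ is $G_D\sigma=U^\sigma|_\Gamma$. We define $H_C$ and $G_C$ for $C\in\mathcal{A}$ in the same way. For $\phi\in C^\infty(\partial\Omega)$ let
\begin{equation}\label{eq:E}
\E(\phi)=\min\Bigl\{\int_\Omega\abs{\nabla\eta}^2dx:\eta\in H_D,\ \eta\geq\phi\text{ on }\partial\Omega\Bigr\}.
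\end{equation}
The following facts are standard in the theory of obstacle problems. We include the proof because $D$ is only measurable.

\begin{lemma}\label{lem:ground}
\begin{enumerate}[(i)]
\item Let $0\leq\sigma\in L^\infty(\partial\Omega)$. Then $\nu^\sigma$ is a non-negative measure on $S$ of mass $\inner{\sigma,1}$, $U^\sigma\geq0$, and $\Delta U^\sigma=\nu^\sigma$ in $\Omega$. Moreover, $U^\sigma$ is continuous on $\overline\Omega\setminus S$, and positive on $\partial\Omega$ unless $\sigma=0$.
\item The minimizer in \eqref{eq:E} is $U^{\sigma_\phi}$ for some $0\leq\sigma_\phi\in L^\infty(\partial\Omega)$, and it equals $\phi$ on $\supp\sigma_\phi$. Furthermore,
\begin{equation}\label{eq:dual}
\E(\phi)=\max_{\sigma\geq0}\bigl(2\inner{\sigma,\phi}-\inner{\sigma,U^\sigma}\bigr)=2\int_0^\infty\inner{\sigma_{\phi-s},1}\,ds.
\end{equation}
\end{enumerate}
\end{lemma}

We always use the upper semicontinuous representative of the subharmonic function $U^\sigma$.

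\begin{proof}[Proof of (i)]
The function $U^\sigma$ minimizes $J(\eta)=\frac12\int\abs{\nabla\eta}^2-\inner{\sigma,\eta}$ over $H_D$, and $J(\eta_+)\leq J(\eta)$ for all $\eta\in H^1(\Omega)$. Hence $U^\sigma\geq0$. For $\eta\geq0$ and $t>0$ we get $J(U^\sigma)\leq J((U^\sigma-t\eta)_+)\leq J(U^\sigma-t\eta)$, so $\nu^\sigma(\eta)\geq0$. The support and mass of $\nu^\sigma$ are read off from \eqref{eq:nu}. After a conformal map onto $\DD$ and an even reflection, $U^\sigma$ solves $\Delta U^\sigma=-2\sigma\,dS$ near the unit circle. It is therefore continuous and superharmonic there, and the minimum principle gives the positivity.
\end{proof}

\begin{proof}[Proof of (ii)]
The minimizer of $\int\abs{\nabla\eta}^2+k\norm{(\phi-\eta)_+}^2$ over $H_D$ is $U^{\sigma_k}$, where $\sigma_k=k(\phi-U^{\sigma_k})_+$. The element of $H_D$ with trace $\phi$ and least energy is smooth near $\partial\Omega$, so it equals $U^\beta$ with $\beta$ smooth. Let $b=\max\abs{\beta}$ and $\eta=(U^\beta-U^{\sigma_k}-b/k)_+\in H_D$. Since $\sigma_k>b$ at boundary points where $\eta>0$, we have $\int\abs{\nabla\eta}^2=\inner{\beta-\sigma_k,\eta}\leq0$. Thus $\eta=0$ and $\sigma_k\leq b$.

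Let $\sigma_\phi$ be a weak limit point of $(\sigma_k)$. The map $\sigma\mapsto U^\sigma|_{\partial\Omega}$ is compact on $L^2(\partial\Omega)$, so $U^{\sigma_\phi}\geq\phi$ on $\partial\Omega$ and $\inner{\sigma_\phi,U^{\sigma_\phi}-\phi}\leq0$. Hence $U^{\sigma_\phi}=\phi$ on $\supp\sigma_\phi$. For every $\sigma\geq0$ and every competitor $\eta$ in \eqref{eq:E},
\[
2\inner{\sigma,\phi}\leq2\inner{\sigma,\eta}\leq\int_\Omega\abs{\nabla\eta}^2dx+\inner{\sigma,U^\sigma},
\]
with equality for $\sigma=\sigma_\phi$ and $\eta=U^{\sigma_\phi}$. This identifies the minimizer and proves the first identity in \eqref{eq:dual}. That identity shows that $s\mapsto\E(\phi-s)$ is convex with subgradient $-2\inner{\sigma_{\phi-s},1}$. As this function vanishes for $s\geq\max\phi$, the second identity follows.
\end{proof}

\subsection{The monotonicity method for an unknown background}

\begin{definition}[Admissible inclusion]\label{def:adm}
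The inclusion $D$ is \emph{admissible} if $\nu^1(S_+\cap S_-)=0$, where $\nu^1$ is the measure \eqref{eq:nu} for the uniform current $\sigma=1$.
\end{definition}

\begin{remark}[Related to Definition~\ref{def:adm}]\label{rem:adm}
\begin{enumerate}[(i)]
\item Every definite inclusion, that is, $\gamma\geq\gamma_0$ or $\gamma\leq\gamma_0$, is admissible. Since $\nu^1$ has finite energy, so is every inclusion for which $S_+\cap S_-$ is countable or has zero capacity. The set $D$ need not have interior points, and $\abs{\gamma-\gamma_0}$ need not be bounded away from zero on it.
\item Suppose $D$ contains, up to a null set, an open set with finitely many components whose closure contains $\partial D^\bullet$. A connected planar set with more than one point is non-thin at each point of its closure \cite[Theorem~3.8.3]{Ransford}. Hence $U^1=0$ on $\partial D^\bullet$, and then on $D^\bullet$ by the maximum principle. So $\nu^1$ is carried by $\partial D^\bullet$, and it suffices that $S_+\cap S_-\cap\partial D^\bullet$ is countable. Sign changes in the interior of $D^\bullet$ are then unrestricted.
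\item Admissibility takes the place of the topological assumption on $\partial D^\bullet$ made in \cite{GS}. By linearity and positivity, $\nu^\sigma\leq\norm{\sigma}_{L^\infty}\nu^1$, so it implies $\nu^\sigma(S_+\cap S_-)=0$ for all bounded $\sigma\geq0$.
\end{enumerate}
\end{remark}

The weights we use are $\mathcal{W}=\{\phi\in C^\infty(\partial\Omega):\phi\leq0\text{ on }\partial\Omega\setminus\Gamma\}$. We split the energy \eqref{eq:dual} according to where the current is absorbed:
\begin{equation}\label{eq:Epm}
\E_\pm(\phi)=2\int_0^\infty\nu^{\sigma_{\phi-s}}(S_\pm)\,ds.
\end{equation}
The integrand is measurable because the minimizer $U^{\sigma_{\phi-s}}$ depends continuously on $s$ in $H_D$. For an admissible inclusion, $\E=\E_++\E_-$.

\begin{theorem}\label{thm:limit}
Let $\gamma_0,\gamma\in L^\infty_+(\Omega)$ have an admissible inclusion. Then for every $\phi\in\mathcal{W}$,
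\[
\lim_{\tau\to\infty}\frac{\pi}{\tau^2}L(e^{\tau\phi}Me^{\tau\phi})=\E(\phi),\qquad
\lim_{\tau\to\infty}\frac{\pi}{\tau^2}L_\pm(e^{\tau\phi}Me^{\tau\phi})=\E_\pm(\phi).
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The theorem lets us compute $\E$ on $\mathcal{W}$ from $M$, and the next result passes from $\E$ to the shape.

\begin{theorem}\label{thm:mono}
\begin{enumerate}[(i)]
\item For $0\leq\sigma\in C_c^\infty(\Gamma)$,
\begin{equation}\label{eq:legendre}
\inner{G_D\sigma,\sigma}=\max_{\phi\in\mathcal{W}}\bigl(2\inner{\sigma,\phi}-\E(\phi)\bigr),
\end{equation}
and these numbers determine $G_D$.
\item For every $C\in\mathcal{A}$, we have $D^\bullet\subseteq C$ if and only if $G_D-G_C\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
By \eqref{eq:dual}, the right-hand side is at most the left-hand side. Take $\chi\in C_c^\infty(\Gamma)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\supp\sigma$, and let $\phi=\chi U^\sigma|_{\partial\Omega}\in\mathcal{W}$. Then $U^\sigma$ competes in \eqref{eq:E}, so $\E(\phi)\leq\inner{\sigma,U^\sigma}=\inner{\sigma,\phi}$, which gives equality. Polarization yields $\inner{G_D\sigma_1,\sigma_2}$ for non-negative $\sigma_1,\sigma_2\in C_c^\infty(\Gamma)$, and such functions span a dense subspace.
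\end{proof}

\begin{proof}[Proof of (ii)]
For $X\in\{C,D\}$ we have $\inner{G_Xg,g}=\max_{\eta\in H_X}(2\inner{g,\eta}-\int\abs{\nabla\eta}^2)$. If $D^\bullet\subseteq C$, then $H_C\subseteq H_D$ and so $G_C\leq G_D$.

Suppose $D^\bullet\not\subseteq C$. Then $S\not\subseteq C$, so some closed disk $B\subset\Omega\setminus C$ has $\abs{B\cap D}>0$. If $g\in L^2_\diamond(\Gamma)$ and $u$ is harmonic with Neumann datum $g$, the formula above reads
\[
\inner{G_Xg,g}=\int_\Omega\abs{\nabla u}^2dx-\min_{\eta\in H_X}\int_\Omega\abs{\nabla(u-\eta)}^2dx.
\]
The complement of $B\cup C$ is connected. By Runge's theorem there are harmonic polynomials tending in $H^1$ to $x_1$ on $B$ and to $0$ on a fixed neighbourhood of $C$. Each can be approximated in $H^1_{\loc}(\Omega)$ by harmonic functions with Neumann data in $L^2_\diamond(\Gamma)$, by the usual combination of the Hahn--Banach and Holmgren theorems. Along the resulting sequence of functions $u$, the minimum for $X=D$ is at least $\int_{B\cap D}\abs{\nabla u}^2\to\abs{B\cap D}$. The minimum for $X=C$ tends to zero, as we see by taking $\eta=(1-\chi)u$ with a cutoff $\chi$ equal to $1$ on $C$. Hence $G_C\not\leq G_D$.
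\end{proof}

\begin{corollary}\label{cor:unique}
If the inclusion is admissible, then $G_D$ is determined by $M$ alone, and
\[
D^\bullet=\bigcap\{C\in\mathcal{A}:G_D-G_C\geq0\}.
\]
In particular, if two pairs $(\gamma_0,\gamma)$ and $(\tilde\gamma_0,\tilde\gamma)$ in $L^\infty_+(\Omega)$ have admissible inclusions $D$ and $\tilde D$, then
\[
\Lambda(\gamma_0)-\Lambda(\gamma)=\Lambda(\tilde\gamma_0)-\Lambda(\tilde\gamma)\quad\text{implies}\quad D^\bullet=\tilde D^\bullet.
\]
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:limit} and \ref{thm:mono}, and recall that $D^\bullet\in\mathcal{A}$.
\end{proof}

For a known background, separated positive and negative parts are recovered independently in \cite{GS}. This too can be done without the background.

\begin{theorem}\label{thm:indep}
Among inclusions with $D_+^\bullet\cap D_-^\bullet=\emptyset$, the datum $M$ determines both $D_+^\bullet$ and $D_-^\bullet$.
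\end{theorem}
\begin{proof}
The inclusion is admissible, so $D^\bullet=D_+^\bullet\cup D_-^\bullet$ is known. Let $\theta$ minimize the Dirichlet integral among the functions in $H^1(\Omega)$ that equal $1$ a.e.\ in $D_+$ and $0$ a.e.\ in $D_-$. It has zero Neumann datum. The truncation argument of Lemma~\ref{lem:ground}(i) shows that $0\leq\theta\leq1$ and that $\theta$ is superharmonic off $S_-$ and subharmonic off $S_+$. If $\chi$ is smooth, $1$ near $S_+$ and $0$ near $S_-$, then $\chi-\theta\in H_D$. Since $\nabla\theta$ is orthogonal to $\nabla H_D$, we get $\nu^\sigma(S_+)=\nu^\sigma(\theta)=\inner{\sigma,\theta}$. Thus $\E_+(\phi)/\E(\phi)$ is an average of $\theta$ over $\{\phi>0\}$. Shrinking this set determines $\theta|_\Gamma$, and unique continuation determines $\theta$ in $\Omega\setminus D^\bullet$.

Call $X\subseteq D^\bullet$ a \emph{piece} if it is non-empty and relatively open and closed. The number $I(X)=(-\Delta\theta)(X)$ is a flux through curves in $\Omega\setminus D^\bullet$, so it is known. For a piece $X\subseteq D_+^\bullet$ we have $I(X)\geq0$. If $I(X)=0$, then $\theta$ is harmonic near $X$ and equals $1$ on a subset of $X$ of positive area, so $\theta=1$ in $\Omega\setminus D^\bullet$. Likewise $I(X)\leq0$ for a piece $X\subseteq D_-^\bullet$, and equality forces $\theta=0$ in $\Omega\setminus D^\bullet$. If $\theta$ is constant there, the inclusion is therefore definite and the constant gives its sign. Otherwise $D_+^\bullet$ is the largest piece all of whose sub-pieces satisfy $I>0$.
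\end{proof}

\section{Proof of the limit theorem}\label{sec:proof}

We bound the number of large eigenvalues from above in Proposition~\ref{prop:upper} and from below in Proposition~\ref{prop:lower}. A Riemann map preserves potentials and energies when currents are transformed as densities, and it changes boundary $L^2$-norms by bounded factors. Both propositions are invariant under these changes, so until Section~\ref{sec:end} we assume $\Omega=\DD$.

Fix $r_0<1$ with $S\subset\DD_{r_0}$ and put $\rho=1/r_0$. We call a function \emph{symmetric} if it takes the same value at $z$ and $1/\bar z$ whenever both lie in its domain. The symmetric extension of $U^\sigma$ to $\DD_\rho$ satisfies
\begin{equation}\label{eq:DeltaU}
\Delta U^\sigma=\nu^\sigma-2\sigma\,dS.
\end{equation}

\subsection{Exponential growth of solutions}

We call $f=u+iv\in H^1_{\loc}$ \emph{$\gamma_0$-analytic} if $\partial_1v=-\gamma_0\partial_2u$ and $\partial_2v=\gamma_0\partial_1u$. Three groups of standard facts are used.

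\begin{enumerate}[(F1)]
\item Each $u_g$ is the real part of a $\gamma_0$-analytic function $f_g$ on $\DD$, and $g$ is the tangential derivative of $\im f_g$. If $\im f_g$ vanishes at some boundary point, the De~Giorgi--Nash estimates give $f_g\in C(\overline\DD)$ with $\max\abs{f_g}\leq C\norm{g}$. By \cite{Meyers}, $\norm{\nabla u_g}_{L^p(\DD_{r_0})}\leq C\norm{g}$ for some $p>2$.
\item Let $\mathcal{Q}$ be the family of quasiconformal self-maps of $\DD$ that fix $0$ and have distortion at most $\sup\max\{\gamma_0,1/\gamma_0\}$, extended to $\CC$ by reflection. It is closed under inversion, compact under locally uniform convergence, uniformly H\"older continuous on $\overline\DD$, and bounded in $W^{1,p}_{\loc}$ for some $p>2$. In particular its members send small sets to small sets, locally uniformly in area. A $\gamma_0$-analytic function on a domain $V\subseteq\DD$ has a Sto\"ilow factorization $f=h\circ\Phi$, with $\Phi\in\mathcal{Q}$ and $h$ holomorphic on $\Phi(V)$. See \cite[Chapters~3 and 5]{AIM}.
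\item A sequence $w_j$ of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly, or has a subsequence converging in $W^{1,q}_{\loc}$, for all $q<2$, to a subharmonic function $w$. In the second case Hartogs' lemma holds along the subsequence: $\limsup_j\max_X(w_j-\eta)\leq\max_X(w-\eta)$ for compact $X$ and continuous $\eta$. See \cite[Theorems~3.2.12 and 3.2.13]{Hormander}.
\end{enumerate}

Whenever $\Phi_j\to\Phi$ in $\mathcal{Q}$, we write $\Psi_j=\Phi_j^{-1}$ and $\Psi=\Phi^{-1}$. Lusin's theorem and (F2) give
\begin{equation}\label{eq:lusin}
a\circ\Psi_j\to a\circ\Psi\quad\text{in }L^r(\DD),\qquad a\in L^\infty(\DD),\ r<\infty.
\end{equation}
The first two lemmas explain why the background disappears from the limit.

\begin{lemma}\label{lem:conf}
Let $f_j=h_j\circ\Phi_j$ be $\gamma_0$-analytic on a domain $V\subseteq\DD$, with $\Phi_j\to\Phi$ in $\mathcal{Q}$. Suppose $\tau_j\to\infty$ and $w_j=\tau_j^{-1}\log\abs{h_j}\to w$ in $W^{1,q}_{\loc}(\Phi(V))$ for all $q<2$. Then
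\begin{equation}\label{eq:compat}
\partial w\,\bar\partial\Psi=0\quad\text{a.e.}
\end{equation}
in $\Phi(V)$.
\end{lemma}
\begin{proof}
For a $\gamma_0$-analytic function, $\gamma_0\,du+i\,dv=2\gamma_0\partial u\,dz$. Write $h_j=\xi+i\eta$ and $c_j=\gamma_0\circ\Psi_j$. Pulling back by $\Psi_j$ gives $d\Psi_j\wedge(c_j\,d\xi+i\,d\eta)=0$ a.e.

Let $c$ be a smooth function with $\inf\gamma_0\leq c\leq\sup\gamma_0$. The quotient $(c\xi+i\eta)/h_j$ has positive real part, and its modulus lies between $\min\{1,c\}$ and $\max\{1,c\}$. Its principal logarithm $\ell_j$ is therefore bounded uniformly in $j$. It is smooth off the isolated zeros of $h_j$ and belongs to $W^{1,q}_{\loc}$ for $q<2$. Differentiating $\ell_j$ and using the identity above, we find
\[
d\Psi_j\wedge\frac{dh_j}{h_j}
=d\Psi_j\wedge\frac{(c-c_j)\,d\xi}{c\xi+i\eta}
+d\Psi_j\wedge\frac{\xi\,dc}{c\xi+i\eta}
-d\Psi_j\wedge d\ell_j.
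\]
Multiply by $\chi/\tau_j$, where $\chi\in C_c^\infty(\Phi(V))$, and integrate. The second term on the right is $O(1/\tau_j)$. So is the third, after the derivative is moved from $\ell_j$ to $\chi$. Take $p>2$ from (F2), and $q<2$, $r<\infty$ with $1/p+1/q+1/r=1$. Since $h_j'/h_j=2\tau_j\partial w_j$, the first term is at most
\[
C\norm{\nabla\Psi_j}_{L^p}\norm{\nabla w_j}_{L^q}\norm{c-c_j}_{L^r}\leq C\norm{c-c_j}_{L^r},
\]
with norms over $\supp\chi$ and $C$ independent of $c$. On the left, $\nabla\Psi_j$ converges weakly in $L^p$ and $\nabla w_j$ strongly in $L^q$. By \eqref{eq:lusin},
\[
\Bigl|\int\chi\,\partial w\,\bar\partial\Psi\,dx\Bigr|\leq C\norm{c-\gamma_0\circ\Psi}_{L^r},
\]
and the right-hand side can be made arbitrarily small by the choice of $c$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\Phi\in\mathcal{Q}$, and let $w$ be a difference of subharmonic functions on an open set, satisfying \eqref{eq:compat} there. Then $W=w\circ\Phi$ is locally integrable, and $\Delta W$ is the push-forward $\Psi_*(\Delta w)$.
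\end{lemma}
\begin{proof}
Locally, $w\in L^r$ for all $r<\infty$ and $\nabla w\in L^q$ for all $q<2$. A change of variables bounds local integrals of $\abs{W}$ and $\abs{\nabla W}$ by those of $\abs{w}\abs{\nabla\Psi}^2$ and $\abs{\nabla w}\abs{\nabla\Psi}$. By (F2) and smooth approximation of $w$, we have $W\in W^{1,1}_{\loc}$ and the chain rule holds. By \eqref{eq:compat}, $\nabla\Psi$ is a similarity at almost every point where $\nabla w\neq0$. Hence for a test function $\chi$,
\[
\int\nabla W\cdot\nabla\chi\,dx=\int\nabla w\cdot\nabla(\chi\circ\Psi)\,dx=-\int\chi\circ\Psi\,d(\Delta w).
\]
The last step follows by mollifying $\chi\circ\Psi$, which is continuous and lies in $W^{1,p}$.
\end{proof}

The potential $U^\sigma$ vanishes a.e.\ in $D$, but for irregular $D$ it may be positive on much of $S$. The next lemma discards the part of $D$ that causes this, at a small cost in dimension.

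\begin{lemma}\label{lem:discard}
Let $0\leq\sigma\in L^\infty(\partial\DD)$ and $\delta,\epsilon,R>0$. There is a compact set $K\subseteq S$ on which $U^\sigma\leq\delta$, and for all large $\tau$ a subspace $Z_\tau\subseteq L^2_\diamond(\partial\DD)$ of codimension at most $\epsilon\tau$, such that
\[
\norm{\nabla u_g}_{L^2(D\setminus K)}\leq e^{-R\tau}\norm{g},\qquad g\in Z_\tau.
\]
\end{lemma}
\begin{proof}
Let $\tilde U\geq U^\sigma$ be a radial mollification of $U^\sigma$ on $\DD_{r_0}$. Set $K=S\cap\{\tilde U\leq\delta\}$ and $E=D\setminus K$. With a fixed cutoff $\chi\in C_c^\infty(\DD_{r_0})$ equal to $1$ on $S$, the function $\Theta=\chi(\tilde U-U^\sigma)/\delta$ is at least $1$ a.e.\ in $E$. Its norm in $H^1_0(\DD)$ tends to zero with the mollification radius. The Green function of $\DD$ is at most $\frac1{2\pi}\log(2/\abs{x-y})$. Given any $N$, the Cauchy--Schwarz inequality applied to $\int m\Theta$ therefore lets us arrange that
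\begin{equation}\label{eq:smallcap}
\iint\log\frac{2}{\abs{x-y}}\,m(x)m(y)\,dx\,dy\geq N\Bigl(\int m\,dx\Bigr)^2,\qquad0\leq m\in L^\infty(E).
\end{equation}
We choose $N$ at the end.

Take $p$ from (F1), fix $b$ with $b(1/2-1/p)>R$, and cover the plane by a grid of squares of side $r=e^{-b\tau}$. Call a square $Q$ \emph{heavy} if $\abs{E\cap Q}\geq r^3$. The part of $E$ outside the heavy squares has area $O(r)$. By (F1) and H\"older's inequality, its contribution to the norm is $o(e^{-R\tau})\norm{g}$. We may thus assume that heavy squares exist.

For heavy squares $Q,Q'$ with centres $x,x'$, let $\kappa(Q,Q')=\log(4/(\abs{x-x'}+r))$. The mean of $\log(2/\abs{y-y'})$ over $(E\cap Q)\times(E\cap Q')$ is at most $2\kappa(Q,Q')$ for large $\tau$. Indeed, it is at most $\kappa(Q,Q')$ if $\abs{x-x'}\geq4r$, and it is always at most $\log(Cr^{-3/2})$.

Let $n=\lfloor\epsilon\tau/2\rfloor$. As in the construction of Fekete points, choose heavy squares $Q_0,\dots,Q_n$, with repetitions allowed, that minimize $\sum_{k\neq l}\kappa(Q_k,Q_l)$. Applying \eqref{eq:smallcap} to the sum of the normalized characteristic functions of the sets $E\cap Q_k$ gives $2\sum_{k,l}\kappa(Q_k,Q_l)\geq N(n+1)^2$. Each diagonal term is at most $2b\tau\leq4b(n+1)/\epsilon$. Label the squares so that $Q_0$ has the largest off-diagonal row sum. By minimality, every heavy square $Q$ satisfies
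\[
\sum_{l=1}^n\kappa(Q,Q_l)\geq\sum_{l=1}^n\kappa(Q_0,Q_l)\geq\Bigl(\frac N2-\frac{4b}{\epsilon}\Bigr)(n+1).
\]

Pick distinct points $z_l\in Q_l$, normalize $f_g$ by $\im f_g(1)=0$, and let $Z_\tau$ consist of the $g$ with $f_g(z_l)=0$ for $1\leq l\leq n$. Its codimension is at most $2n$. For $g\in Z_\tau$, factorize $f_g=h\circ\Phi$ and divide $h$ by the Blaschke product with zeros $\Phi(z_l)$. With $\alpha$ the H\"older exponent in (F2), we obtain for $z$ in the doubled square $2Q$ of any heavy square $Q$,
\[
\abs{f_g(z)}\leq C^{n+1}\norm{g}\prod_{l=1}^n\abs{z-z_l}^\alpha\leq C^{n+1}e^{-\alpha(N/2-4b/\epsilon)(n+1)}\norm{g}.
\]
Here $C$ is independent of $N$, so for large $N$ the bound is at most $e^{-(R+b+1)\tau}\norm{g}$. Caccioppoli's inequality gives $\norm{\nabla u_g}_{L^2(Q)}\leq C\max_{2Q}\abs{f_g}$. Summing the squares of these bounds over the $O(e^{2b\tau})$ heavy squares completes the proof.
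\end{proof}

\subsection{The upper bound}

Define $A:L^2(\Gamma)\to L^2(D)^2$ by $Ag=\nabla u_{\Pi g}|_D$.

\begin{proposition}\label{prop:upper}
Let $0\leq\sigma\in L^\infty(\partial\Omega)$, and let $\phi\in C(\partial\Omega)$ satisfy $\phi<U^\sigma$ on $\partial\Omega$. Then for every $t>0$,
\[
\limsup_{\tau\to\infty}\frac\pi\tau\,\#\{j:s_j(Ae^{\tau\phi})>t\}\leq\inner{\sigma,1}.
\]
\end{proposition}
\begin{proof}
Write $U=U^\sigma$ and choose $\delta>0$ with $\phi+3\delta\leq U$ on $\partial\DD$. Apply Lemma~\ref{lem:discard} with $R>\max\abs{\phi}$ and arbitrarily small $\epsilon$. By the min-max principle it suffices to prove the claim with $A$ replaced by $A_K:L^2(\partial\DD)\to L^2(K)^2$, which subtracts the mean of a current and returns the gradient of its potential on $K$. We may assume $K\neq\emptyset$.

The adjoint is $A_K^*F=u|_{\partial\DD}$, where $u\in H^1_\diamond(\DD)$ is such that $\gamma_0\nabla u-F$ is orthogonal to all gradients. This field has a stream function $v\in H_0^1(\DD)$. Let $V$ be the component of $\DD\setminus K$ adjacent to $\partial\DD$. Then $f=u+iv$ is $\gamma_0$-analytic in $V$. By the De~Giorgi--Nash estimates it is continuous on $V\cup\partial\DD$, and $\abs{f}\leq C\norm{F}_{L^2}$ on each compact subset of that set.

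Choose finite sets $X_\tau\subset\partial\DD$ whose counting measures, multiplied by $\pi/\tau$, converge weakly to $\sigma\,dS$. We claim that for large $\tau$,
\begin{equation}\label{eq:claim}
u=0\text{ on }X_\tau\quad\text{implies}\quad\abs{u}\leq e^{-\tau(\phi+\delta)}\norm{F}_{L^2}\text{ on }\partial\DD.
\end{equation}
This proves the proposition, since $e^{\tau\phi}A_K^*$ then has norm $o(1)$ on a subspace of codimension at most $\#X_\tau$.

Suppose \eqref{eq:claim} fails for $\tau_j\to\infty$ and sources $F_j$ of norm one. Factorize $f_j=h_j\circ\Phi_j$, and assume $\Phi_j\to\Phi$. Since $h_j$ is real on the unit circle, it extends by reflection to $\Phi_j(V')$, where $V'=V\cup(\DD_\rho\setminus\DD)$. The failure of \eqref{eq:claim} prevents $w_j=\tau_j^{-1}\log\abs{h_j}$ from tending to $-\infty$. By (F3), a subsequence converges to a symmetric subharmonic function $w\leq0$ on $\Phi(V')$. The zeros on $\Phi_j(X_{\tau_j})$ give $\Delta w\geq\Phi_*(2\sigma\,dS)$.

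By Lemma~\ref{lem:conf} and symmetry, \eqref{eq:compat} holds in $\Phi(V')$. Lemma~\ref{lem:transport} and \eqref{eq:DeltaU} show that $w\circ\Phi+U$ agrees a.e.\ with a symmetric subharmonic function $Y$ on $V'$. We have $Y\leq U$, so $\limsup Y\leq\delta$ at each point of $K\cap\partial V$, by upper semicontinuity of $U$. If $\sup Y>\delta$, symmetry would make $Y$ attain its maximum in $V\cup\partial\DD$, which lies in the interior of $V'$. Then $Y$ would be a constant larger than $\delta$, which is impossible. Hence $Y\leq\delta$.

Near the unit circle we thus have $w\leq\delta-U\circ\Psi$ a.e., and then everywhere because the right-hand side is continuous. Hartogs' lemma yields $\abs{f_j}\leq e^{\tau_j(2\delta-U)}\leq e^{-\tau_j(\phi+\delta)}$ on $\partial\DD$ for large $j$, a contradiction.
\end{proof}

\subsection{The lower bound}

For the lower bound we use currents whose stream functions can change sign only at prescribed boundary points. The next lemma shows that these points act as simple poles. It is an elementary case of the factorization of generalized Nevanlinna functions \cite{DLLS}.

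\begin{lemma}\label{lem:factor}
Let $h\in C(\overline\DD)$ be holomorphic in $\DD$ and not identically zero. Suppose $\im h$ does not change sign on any of the arcs into which $\zeta_1,\dots,\zeta_n$ divide $\partial\DD$. Then $h=\mathcal{R}H$, where
\[
\mathcal{R}(\zeta)=\frac{T(\zeta)}{\prod_{k=1}^n(\zeta-\zeta_k)}
\]
is real on $\partial\DD$, $T$ is a polynomial of degree at most $n$, and $H$ is holomorphic and zero-free in $\DD$ with $\im H\geq0$ and $\abs{H(0)}=1$.
\end{lemma}
\begin{proof}
Assign to each arc a sign compatible with $\im h$. The sign changes at an even number $2m$ of the points $\zeta_k$. For a suitable constant $c\in\CC\setminus\{0\}$, the function $P(\zeta)=c\,\zeta^{-m}\prod(\zeta-\zeta_k)$, with the product over these points, is real on $\partial\DD$ and satisfies $P\im h\geq0$ there. For $t>0$ the function $Ph+it$ maps $\partial\DD$ into the open upper half-plane. By the argument principle, $\zeta^m(Ph+it)$ has exactly $m$ zeros $z_1,\dots,z_m$ in $\DD$. The function
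\[
B_t(\zeta)=\zeta^{-m}\prod_{l=1}^m(\zeta-z_l)(1-\bar z_l\zeta)
\]
is positive on $\partial\DD$. So $(Ph+it)/B_t$ is holomorphic in $\DD$ and has positive imaginary part on $\partial\DD$, hence in $\DD$.

Let $t\to0$ along a sequence for which the $z_l$ converge, so that $B_t\to B$. Then $H=Ph/B$ is meromorphic, not identically zero, and satisfies $\im H\geq0$. By the open mapping theorem it has no poles or zeros in $\DD$. Take $\mathcal{R}=B/P$ and rescale by a positive constant.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $0\leq\sigma\in L^\infty(\partial\Omega)$ have $\supp\sigma\subseteq\Gamma$, and let $\phi\in C(\partial\Omega)$ satisfy $U^\sigma<\phi$ on $\supp\sigma$. Let $B\subseteq S$ be compact and $\epsilon>0$. For large $\tau$ there are subspaces $Y_\tau\subseteq L^2_\diamond(\Gamma)$ with
\[
\frac\pi\tau\dim Y_\tau\geq\nu^\sigma(S\setminus B)-\epsilon
\]
such that, uniformly for $g\in Y_\tau$ as $\tau\to\infty$,
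\begin{equation}\label{eq:lower}
\int_{D\cap B}\abs{\nabla u_g}^2dx+\norm{e^{-\tau\phi}g}^2\leq o(1)\int_\Omega\abs{\gamma-\gamma_0}\abs{\nabla u_g}^2dx.
\end{equation}
\end{proposition}
\begin{proof}
Write $U=U^\sigma$ and $\nu=\nu^\sigma$. It suffices to obtain the dimension bound with $10\epsilon$ in place of $\epsilon$, and we may assume $\nu(S\setminus B)>10\epsilon$.

\emph{Step 1: the subspace.} Choose $\chi,\chi_1\in C_c^\infty(\DD_{r_0})$ with values in $[0,1]$, both equal to $1$ near $B$, such that $\chi=1$ on $\supp\chi_1$ and $\nu(\chi)\leq\nu(B)+\epsilon$. Choose $\delta>0$ so that $3\delta\abs{\Delta\chi_1}\leq\epsilon$, and $U+2\delta\leq\phi$ on $\supp\sigma$. Let $K$ and $Z_\tau$ be given by Lemma~\ref{lem:discard} with $R>\max\abs{\phi}$. Set
\[
\mu=\chi\nu+\epsilon\,dx|_{\DD_{r_0}},
\]
and choose finite sets $X_\tau\subset\DD_{r_0}$ whose counting measures, multiplied by $2\pi/\tau$, converge weakly to $\mu$.

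Let $n=\lfloor\tau\inner{\sigma,1}/\pi\rfloor$. Moving counterclockwise from a fixed point of $\partial\DD$, let $x_k$, $1\leq k\leq n$, be the first point at which the integral of $\sigma$ reaches $k\pi/\tau$. These points lie in $\supp\sigma$ and are separated by arcs of length at least $2\ell$, where $\ell=\pi/(2\tau\norm{\sigma}_{L^\infty})$. Let $\beta_k$ be the hat function of height $1$ on the arc of length $\ell$ that starts at $x_k$, and let $I_k$ be the middle half of this arc. For large $\tau$ the currents
\[
g=\sum_{k=1}^nc_k\beta_k',\qquad c_k\in\mathbb{R},
\]
belong to $L^2_\diamond(\Gamma)$, and $\norm{g}^2=4\ell^{-1}\sum c_k^2$. Normalize $f_g$ so that $\im f_g=\sum c_k\beta_k$ on $\partial\DD$. Let $Y_\tau$ consist of those currents of this form that lie in $Z_\tau$ and satisfy $f_g=0$ on $X_\tau$. For large $\tau$,
\[
\frac\pi\tau\dim Y_\tau\geq\inner{\sigma,1}-\mu(\DD)-\pi\epsilon-o(1)\geq\nu(S\setminus B)-10\epsilon.
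\]

Suppose \eqref{eq:lower} fails. Then there are $\tau_j\to\infty$ and $g_j\in Y_{\tau_j}$ such that, with $u_j=u_{g_j}$,
\begin{equation}\label{eq:normal}
\int_{D\cap B}\abs{\nabla u_j}^2dx+\norm{e^{-\tau_j\phi}g_j}^2=1,\qquad\int_\DD\abs{\gamma-\gamma_0}\abs{\nabla u_j}^2dx\leq C.
\end{equation}
In particular $e^{-C\tau_j}\leq\norm{g_j}\leq e^{\tau_j\max\phi}$. We show that both terms of the sum in \eqref{eq:normal} tend to zero. We pass to subsequences freely and suppress the dependence of $n$, $x_k$, $c_k$, and $I_k$ on $j$.

\emph{Step 2: the growth profile.} Factorize $f_{g_j}=h_j\circ\Phi_j$ with $\Phi_j\to\Phi$. Lemma~\ref{lem:factor}, with $\zeta_k=\Phi_j(x_k)$, gives $h_j=\mathcal{R}_jH_j$. Write $\tau_j^{-1}\log\abs{\mathcal{R}_j}=a_j-b_j$, where
\[
a_j=\frac1{\tau_j}\log\abs{T_j},\qquad b_j(\zeta)=\frac1{\tau_j}\sum_k\log\abs{\zeta-\zeta_k}.
\]
The functions $b_j$ converge in $L^1_{\loc}(\CC)$ to
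\[
b(\zeta)=\frac1\pi\int_{\partial\DD}\log\abs{\zeta-\Phi(x)}\,\sigma(x)\,dS(x),
\]
which is continuous because $\sigma$ is bounded and $\Psi$ is H\"older continuous. Moreover, $b_j-b\to0$ uniformly on $\bigcup_k\Phi_j(I_k)$. To see this, let $x\in\bigcup_kI_k$. The points $x_l$ are at distance at least $c/\tau_j$ from $x$ and from one another. By (F2), those with $\abs{x-x_l}<t$ contribute to $b_j(\Phi_j(x))$ at most
\[
\frac{C}{\tau_j}\sum_{1\leq m\leq Ct\tau_j}\log\frac{C\tau_j}{m}=O\bigl(t\log(1/t)\bigr)
\]
in absolute value. The same bound holds for the corresponding part of the integral. Once the logarithm is truncated, uniform convergence follows from the weak convergence of the point masses.

Since $\arg H_j\in[0,\pi]$ and $\abs{H_j(0)}=1$, the functions $\log\abs{H_j}$ are locally uniformly bounded in $\DD$. By (F1), $\abs{T_j}\leq e^{C\tau_j}$ on $\DD_{1/2}$. As $\deg T_j\leq C\tau_j$, the $a_j$ are locally uniformly bounded above in $\CC$. Fatou's lemma gives $\int_{\partial\DD}\im H_j\,dS\leq2\pi$. On $\Phi_j(I_k)$, an arc of length at least $\tau_j^{-C}$, we have $\abs{\mathcal{R}_j}\im H_j=\abs{\im h_j}\geq\abs{c_k}/2$ a.e. Therefore, uniformly in $k$,
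\begin{equation}\label{eq:coeff}
\frac1{\tau_j}\log\abs{c_k}\leq\max_{\Phi_j(I_k)}(a_j-b)+o(1).
\end{equation}
Since $\max_k\abs{c_k}\geq e^{-C\tau_j}$, the $a_j$ do not tend to $-\infty$. By (F3) they converge to a subharmonic function $a$ on $\CC$.

The function $w=a-b$ is symmetric because each $\mathcal{R}_j$ is real on $\partial\DD$. In $\DD$ it is the limit of $\tau_j^{-1}\log\abs{h_j}$. The zeros on $\Phi_j(X_{\tau_j})$ give $\Delta a\geq\Phi_*\mu$. By Lemma~\ref{lem:conf} and symmetry, \eqref{eq:compat} holds in $\CC$. Lemma~\ref{lem:transport} shows that the symmetric function $W=w\circ\Phi$ satisfies
\begin{equation}\label{eq:DeltaW}
\Delta W\geq\mu-2\sigma\,dS.
\end{equation}

\emph{Step 3: $W\leq0$ a.e.\ in $D$.} By (F3) we may assume that $\tau_j^{-1}\log\abs{h_j'}$ converges in $\DD$ to $\tilde w$, which is subharmonic or identically $-\infty$. Let $X\subset\Phi(\DD_{r_0})$ be a closed disk with centre $\zeta$. Since $\mu\geq\epsilon\,dx$ on $\DD_{r_0}$, the disk contains a zero of $h_j$ for large $j$, so $\max_X\abs{h_j}\leq2\max_X\abs{h_j'}$. Hartogs' lemma gives $w(\zeta)\leq\max_X\tilde w$. Shrinking $X$ yields $w\leq\tilde w$ on $\Phi(\DD_{r_0})$.

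For $t>0$ let $D_t=\{\abs{\gamma-\gamma_0}>t\}$. The Jacobian of $f_{g_j}$ is $\gamma_0\abs{\nabla u_j}^2$, so by \eqref{eq:normal},
\[
\int_{\Phi_j(D_t)}\abs{h_j'}^2dx=\int_{D_t}\gamma_0\abs{\nabla u_j}^2dx\leq C/t.
\]
By \eqref{eq:lusin}, the symmetric difference of $\Phi_j(D_t)$ and $\Phi(D_t)$ has area tending to zero. Hence $\tilde w\leq0$ a.e.\ in $\Phi(D_t)$, and the claim follows as $t\to0$.

\emph{Step 4: comparison with $U$.} Let $Y=W-U+3\delta\chi_1$ on $\DD_\rho$, and let $\nu'=(1-\chi)\nu$. By \eqref{eq:DeltaU}, \eqref{eq:DeltaW}, and the choice of $\delta$, we have $\Delta Y\geq-\nu'$. If $\Delta P=\nu'$, then $Y_++P=\max\{Y+P,P\}$ is subharmonic, so also $\Delta Y_+\geq-\nu'$. Thus $Y_++U$ is subharmonic in $\DD$, and $Y_+$ is subharmonic in the annulus $r_0<\abs{z}<\rho$. Non-negative subharmonic functions lie in $H^1_{\loc}$, so $Y_+\in H^1(\DD)$.

Since $Y_+$ is symmetric,
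\[
\int_\DD\nabla Y_+\cdot\nabla\eta\,dx\leq\nu((1-\chi)\eta),\qquad0\leq\eta\in H^1(\DD),
\]
with $\nu$ understood as the functional \eqref{eq:nu}. For smooth $\eta$ this follows by splitting $\eta$ into a compactly supported part and a part supported near $\partial\DD$, and extending the latter symmetrically. The general case follows by density.

Take $\eta=Y_+$. By Step~3, $Y\leq0$ a.e.\ in $D\cap\{\chi<1\}$. So $(1-\chi)Y_+\in H_D$, the right-hand side vanishes, and $Y_+$ is constant. The set $D\cap\{\chi<1\}$ has positive area, since otherwise $\nu(1-\chi)=0$ and $\nu(S\setminus B)\leq\epsilon$. The constant is therefore zero, and
\begin{equation}\label{eq:compare}
W\leq U-3\delta\chi_1\quad\text{a.e.\ in }\DD_\rho.
\end{equation}

\emph{Step 5: the contradiction.} Near $\partial\DD$, \eqref{eq:compare} says that $a\leq b+U\circ\Psi$ a.e., and hence everywhere because the right-hand side is continuous. Hartogs' lemma and \eqref{eq:coeff} give
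\[
\abs{c_k}\leq e^{\tau_j(U(x_k)+o(1))}\leq e^{\tau_j(\phi(x_k)-2\delta+o(1))}.
\]
Thus $\norm{e^{-\tau_j\phi}g_j}\to0$.

On a neighbourhood of $K\cap B$ we have $U<2\delta$ and $\chi_1=1$, so $W\leq-\delta$ there. By Hartogs' lemma, $f_{g_j}\to0$ uniformly on a smaller neighbourhood, and Caccioppoli's inequality gives $\int_{K\cap B}\abs{\nabla u_j}^2\to0$. Finally, $\int_{D\setminus K}\abs{\nabla u_j}^2\to0$ because $g_j\in Z_{\tau_j}$. This contradicts \eqref{eq:normal}.
\end{proof}

\subsection{Combining the bounds}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We return to a general $\Omega$. Write $M_\tau=e^{\tau\phi}Me^{\tau\phi}$ and $\sigma_s=\sigma_{\phi-s}$. Then
\begin{equation}\label{eq:layer}
L_\pm(M_\tau)=2\tau\int_0^\infty N_\pm(\tau,s)\,ds,\qquad N_\pm(\tau,s)=\#\{j:\pm\lambda_j(M_\tau)>e^{2\tau s}\}.
\end{equation}
Proposition~\ref{prop:mono} gives, for $g\in L^2_\diamond(\Gamma)$,
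\[
\pm\inner{Mg,g}\geq c\int_\Omega\abs{\gamma-\gamma_0}\abs{\nabla u_g}^2dx-C\int_{D\cap S_\mp}\abs{\nabla u_g}^2dx.
\]
Let $s>0$ be such that $\sigma_s\neq0$. On $\supp\sigma_s$ we have $\phi-s=U^{\sigma_s}>0$, so $\supp\sigma_s\subseteq\Gamma$. Apply Proposition~\ref{prop:lower} to the current $(1-\epsilon)\sigma_s$, the weight $\phi-s$, and $B=S_\mp$. For large $\tau$, every non-zero $g\in Y_\tau$ satisfies $\pm\inner{Mg,g}>e^{2\tau s}\norm{e^{-\tau\phi}g}^2$. The min-max principle and admissibility yield, as $\epsilon\to0$,
\[
\liminf_{\tau\to\infty}\frac\pi\tau N_\pm(\tau,s)\geq\nu^{\sigma_s}(S\setminus S_\mp)=\nu^{\sigma_s}(S_\pm).
\]
By \eqref{eq:layer} and Fatou's lemma,
\begin{equation}\label{eq:liminf}
\liminf_{\tau\to\infty}\frac{\pi}{\tau^2}L_\pm(M_\tau)\geq\E_\pm(\phi).
\end{equation}

Proposition~\ref{prop:mono} also gives $\abs{\inner{Mg,g}}\leq C_0\norm{Ag}_{L^2}^2$. Hence $M=A^*TA$ with $T$ self-adjoint and $\norm{T}\leq C_0$. By Horn's inequality for products of singular values,
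\[
\prod_{j\leq k}s_j(M_\tau)\leq\prod_{j\leq k}C_0s_j(Ae^{\tau\phi})^2,\qquad k\geq1.
\]
Taking logarithms and maximizing over $k$, we obtain
\[
L(M_\tau)\leq2\tau\int_0^\infty\#\{j:C_0s_j(Ae^{\tau(\phi-s)})^2>1\}\,ds.
\]
Proposition~\ref{prop:upper} applies to the weight $\phi-s$ and the current $\sigma_s+\epsilon$, for any $\epsilon>0$. So $\pi/\tau$ times the integrand has upper limit at most $\inner{\sigma_s,1}$. The integrand decreases in $s$, is $O(\tau)$ at $s=0$, and vanishes for $s>\max\phi+1$ when $\tau$ is large. The reverse Fatou lemma and \eqref{eq:dual} give
\[
\limsup_{\tau\to\infty}\frac\pi{\tau^2}L(M_\tau)\leq\E(\phi).
\]
Since $L=L_++L_-$ and $\E=\E_++\E_-$, this and \eqref{eq:liminf} prove all three limits.
\end{proof}

\section{Regularizing the method}\label{sec:reg}

Following \cite{GS}, we allow both a modelling error, controlled by a parameter $h$, and noise of level $\delta>0$. Only the error in the difference matters here. Thus let the measured datum be a bounded operator $M^{h,\delta}$ on $L^2(\Gamma)$ with
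\[
\norm{M^{h,\delta}-M}\leq\omega(h)+\delta,\qquad\lim_{h\to0}\omega(h)=0.
\]
The number $\tau=\tau(h,\delta)$ serves as the regularization parameter. Define
\[
\E^{h,\delta}(\phi)=\frac\pi{\tau^2}L(e^{\tau\phi}M^{h,\delta}e^{\tau\phi}),\qquad\mathcal{W}_R=\{\phi\in\mathcal{W}:\norm{\phi}_{C^1}\leq R\}.
\]

\begin{theorem}\label{thm:reg}
Let the inclusion be admissible. Suppose that $\tau\to\infty$ and $\tau=o(\abs{\log(\omega(h)+\delta)})$ as $h,\delta\to0$. Then $\E^{h,\delta}\to\E$ uniformly on each $\mathcal{W}_R$. Consequently, for $0\leq\sigma\in C_c^\infty(\Gamma)$ and every sufficiently large $R$,
\[
\lim_{h,\delta\to0}\ \sup_{\phi\in\mathcal{W}_R}\bigl(2\inner{\sigma,\phi}-\E^{h,\delta}(\phi)\bigr)=\inner{G_D\sigma,\sigma}.
\]
\end{theorem}
\begin{proof}
For $\phi\in\mathcal{W}_R$ we have $s_j(e^{\tau\phi}Me^{\tau\phi})\leq Ce^{2\tau R}s_j(A)$. By Proposition~\ref{prop:upper} with a constant weight, at most $C_R\tau$ of these singular values exceed $1/2$. Replacing $M$ by $M^{h,\delta}$ changes each singular value by at most $e^{2\tau R}(\omega(h)+\delta)=o(1)$. It therefore changes $L$ by $o(\tau)$, uniformly on $\mathcal{W}_R$.

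Replacing $\phi$ by $\tilde\phi\in\mathcal{W}_R$ changes each $\log^+s_j$ by at most $2\tau\max\abs{\phi-\tilde\phi}$. So the functions $\phi\mapsto\tau^{-2}L(e^{\tau\phi}Me^{\tau\phi})$ are uniformly Lipschitz on $\mathcal{W}_R$ in the maximum norm, in which $\mathcal{W}_R$ is totally bounded. The convergence in Theorem~\ref{thm:limit} is thus uniform on $\mathcal{W}_R$. The last claim holds as soon as $\mathcal{W}_R$ contains a maximizer in \eqref{eq:legendre}.
\end{proof}

The parameter rule uses no information about the conductivities. Theorem~\ref{thm:reg} gives convergence of every finite section, in a basis from $C_c^\infty(\Gamma)$, of the test operators $G_D-G_C$. It does not give a rate.

\section{An example}\label{sec:example}

We finally show that Corollary~\ref{cor:unique} cannot be obtained by first recovering the background.

\begin{proposition}
Let $\Omega=\DD$ and $\Gamma=\partial\DD$. There is a one-parameter family of pairs $(\gamma_0,\gamma)$ with admissible inclusions and the same datum $M$, whose backgrounds are pairwise different outside $D^\bullet$.
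\end{proposition}
\begin{proof}
Consider a conductivity equal to $c_j$ on $2^{-j-1}<\abs{x}<2^{-j}$, $j\geq0$, with $c_0=1$, and let $a_j=(c_j-c_{j+1})/(c_j+c_{j+1})$. For angular frequency $k\geq1$, let $t_j\in(-1,1)$ be the ratio of the $r^{-k}$ term to the $r^k$ term of the solution at the inner edge of the $j$th layer. With $z=4^{-k}$, the transmission conditions give
\[
t_j=\frac{a_j+zt_{j+1}}{1+a_jzt_{j+1}},
\]
and the eigenvalue of the ND map is $F(z)/k$, where $F(z)=(1+zt_0)/(1-zt_0)$. This is Schur's recursion, so $F$ is the Carath\'eodory function with Schur parameters $(a_j)$. Conversely, let $F$ be a real polynomial with $F(0)=1$ and positive real part on $\overline\DD$. Its Schur parameters lie in $(-1,1)$ and are absolutely summable, by the theorems of Geronimus and Baxter \cite{Simon}. They therefore define a conductivity in $L^\infty_+(\DD)$.

For $\abs{\alpha}<1/2$, let $\gamma_0$ correspond to $1+\alpha z$ and $\gamma$ to $1+\alpha z-z^2/4$. The eigenvalues $16^{-k}/(4k)$ of $M$ do not depend on $\alpha$, and neither do its eigenfunctions. Since
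\[
F(z)=1+2a_0z+2\bigl(a_0^2+a_1(1-a_0^2)\bigr)z^2+\dots,
\]
both conductivities have $a_0=\alpha/2$, while their parameters $a_1$ differ. So they agree for $\abs{x}>1/4$ and are different constants on the next layer. Hence $D^\bullet=\overline{\DD_{1/4}}$, and the inclusion is admissible by Remark~\ref{rem:adm}(ii). On $1/4<\abs{x}<1/2$ the background equals $(2-\alpha)/(2+\alpha)$.
\end{proof}

\section{Conclusions}

We have shown that in planar EIT the outer support of an admissible inclusion is determined by local difference data alone, for arbitrary unknown conductivities in $L^\infty_+$. A spectral limit converts the datum into the ND map of a grounded inclusion in a homogeneous body, after which the monotonicity method applies with test operators that depend only on the geometry. The conversion can be regularized against modelling error and noise.

The result is one of identifiability and convergence. The limit involves exponentially small eigenvalues, and we have not tested it numerically. It remains open whether admissibility can be dropped from the uniqueness statement, and whether an analogous result holds in three dimensions.

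\begin{thebibliography}{99}
\small
\bibitem{AIM} K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.
\bibitem{AP} K.~Astala and L.~P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.}, 163:265--299, 2006.
\bibitem{AGH} L.~Audibert, A.~Girard, and H.~Haddar. Identifying defects in an unknown background using differential measurements. \emph{Inverse Probl. Imaging}, 9:625--643, 2015.
\bibitem{BB} R.~Berman and S.~Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.}, 181:337--394, 2010.
\bibitem{Bruhl} M.~Br\"uhl. Explicit characterization of inclusions in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 32:1327--1341, 2001.
\bibitem{CDGH} V.~Candiani, J.~Dard\'e, H.~Garde, and N.~Hyv\"onen. Monotonicity-based reconstruction of extreme inclusions in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 52:6234--6259, 2020.
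\bibitem{DLLS} A.~Dijksma, H.~Langer, A.~Luger, and Yu.~Shondin. A factorization result for generalized Nevanlinna functions of the class $\mathcal{N}_\kappa$. \emph{Integral Equations Operator Theory}, 36:121--125, 2000.
\bibitem{FM} S.~D. Fisher and C.~A. Micchelli. The $n$-width of sets of analytic functions. \emph{Duke Math. J.}, 47:789--801, 1980.
\bibitem{GJZ} H.~Garde, D.~Johansson, and T.~Zacharopoulos. Reconstruction of non-self-adjoint anisotropic and complex inclusions in the Calder\'on problem. arXiv:2605.05021.
\bibitem{GS} H.~Garde and S.~Staboulis. The regularized monotonicity method: detecting irregular indefinite inclusions. \emph{Inverse Probl. Imaging}, 13:93--116, 2019. arXiv:1705.07372.
\bibitem{Harrach26} B.~Harrach. The planar Calder\'on problem with local boundary measurements. arXiv:2612.41631.
\bibitem{HS09} B.~Harrach and J.~K. Seo. Detecting inclusions in electrical impedance tomography without reference measurements. \emph{SIAM J. Appl. Math.}, 69:1662--1681, 2009.
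\bibitem{HS10} B.~Harrach and J.~K. Seo. Exact shape-reconstruction by one-step linearization in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 42:1505--1518, 2010.
\bibitem{HU} B.~Harrach and M.~Ullrich. Monotonicity-based shape reconstruction in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 45:3382--3403, 2013.
\bibitem{Hormander} L.~H\"ormander. \emph{Notions of Convexity}. Birkh\"auser, 1994.
\bibitem{Liu} D.~Liu, V.~Kolehmainen, S.~Siltanen, A.-M. Laukkanen, and A.~Sepp\"anen. Estimation of conductivity changes in a region of interest with electrical impedance tomography. arXiv:1403.6587.
\bibitem{Meyers} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 17:189--206, 1963.
\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
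\bibitem{Simon} B.~Simon. \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. American Mathematical Society, 2005.
\bibitem{TR} A.~Tamburrino and G.~Rubinacci. A new non-iterative inversion method for electrical resistance tomography. \emph{Inverse Problems}, 18:1809--1829, 2002.
\bibitem{Widom} H.~Widom. Rational approximation and $n$-dimensional diameter. \emph{J. Approx. Theory}, 5:343--361, 1972.
\end{thebibliography}

\end{document}
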